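\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\col}{col}

\begin{document}
\title{A linear bound for set mappings of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A classical theorem of Spencer states that if each $k$-subset of an $N$-set is assigned a bounded number of points outside it, then some set of $\Omega(N^{1/k})$ points contains none of the points assigned to its $k$-subsets. We extend this result from cliques to all $k$-uniform hypergraphs, showing that $N=O(m)$ suffices for any hypergraph with $m$ edges and no isolated vertices. This proves a conjecture of Gishboliner, Jin and Sudakov. We also show that the correct order is $m/\log m$ for almost all hypergraphs, but not for $K_{n,n}$.
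\end{abstract}

\section{Introduction}

A function $f$ that assigns to each $k$-subset $T$ of a set $V$ a set $f(T)\subseteq V\sm T$ of size at most $\ell$ is called a \emph{$(k,\ell)$-mapping} on $V$. A set $P\subseteq V$ is \emph{free} if $f(T)\cap P=\emptyset$ for every $k$-subset $T$ of $P$. Erd\H{o}s and Hajnal~\cite{EH} asked in 1958 how large a free set must exist when $|V|=N$. For fixed $k$ and $\ell$, they placed the answer between $\Omega(N^{1/(k+1)})$ and $O((N\log N)^{1/k})$. Spencer~\cite{Spencer} raised the lower bound to $\Omega(N^{1/k})$. This was shown to be the right order by F\"uredi~\cite{Furedi} for $k=2$, and by Conlon, Fox and Sudakov~\cite{CFS} for $\ell\geq (k-1)!$.

A free set is a copy of a complete $k$-uniform hypergraph (or \emph{$k$-graph}), and the same question makes sense for any $k$-graph $G$. We say that a copy $G^*$ of $G$ with vertices in $V$ is \emph{$f$-exclusive} if $f(T)\cap V(G^*)=\emptyset$ for every $T\in E(G^*)$. Let $w(G)$ be the least $N$ such that every $(k,k)$-mapping $f$ on $N$ points admits an $f$-exclusive copy of $G$.\footnote{It is customary to require $|f(T)|=k$. This makes no difference for $N\geq 2k$, as the sets $f(T)$ can be enlarged. By restricting $f$ to a subset, one sees that the property holds for all $N\geq w(G)$.}

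Caro, Patk\'os, Tuza and Vizer~\cite{CPTV} introduced this parameter for graphs. For a graph with $n$ vertices, $m$ edges and no isolated vertices, they proved that $w(G)=O(nm)$ and $w(G)=\Omega(m/\log m)$. Gishboliner, Jin and Sudakov~\cite{GJS} improved the upper bound to $O(m)$. They noted that their method does not easily extend to larger uniformities and made the following conjecture, in which the implicit constant may depend on $k$.

\begin{conjecture}[Gishboliner, Jin, Sudakov~\cite{GJS}]\label{conj:GJS}
Every $k$-graph $G$ with $m$ edges and no isolated vertices satisfies $w(G)=O(m)$.
\end{conjecture}

Using the Lov\'asz Local Lemma~\cite{EL}, they showed that $w(G)\leq 10k^2n\Delta$ for $k$-graphs with $n$ vertices and maximum degree $\Delta$. This confirms the conjecture when $\Delta$ is within a constant factor of the average degree. For irregular hypergraphs, however, $n\Delta$ can be of order $m^2$. To our knowledge, the conjecture was open for every $k\geq 3$.

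Our main result proves Conjecture~\ref{conj:GJS} for all $k$, with a constant that is polynomial in $k$.

\begin{theorem}\label{thm:main}
Let $G$ be a $k$-graph with $m$ edges and no isolated vertices. If $N\geq 6(k+1)^2\ell m$, then every $(k,\ell)$-mapping $f$ on $N$ points admits an $f$-exclusive copy of $G$. In particular,
$$
w(G)\leq 6k(k+1)^2m\;.
$$
\end{theorem}

The linear dependence on $m$ cannot be improved. This is clear for matchings, and for cliques with $\ell\geq (k-1)!$ it follows from~\cite{CFS}. Gishboliner, Jin and Sudakov also asked whether the lower bound $m/\log m$ is the truth for some graphs. The next result shows that it is the truth for almost all of them, in every uniformity.

\begin{theorem}\label{thm:random}
For every $k\geq 2$ there exists $C>0$ such that the following holds with high probability. If $G$ is a uniformly random $k$-graph on $n$ labelled vertices and $m=|E(G)|$, then
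$$
\frac{m}{3\log m}\leq w(G)\leq \frac{Cm}{\log m}\;.
$$
\end{theorem}

The candidate proposed in~\cite{GJS} for attaining the lower bound was $K_{n,n}$. It turns out not to attain it.

\begin{theorem}\label{thm:bip}
For every sufficiently large $n$, we have $w(K_{n,n})\geq n^2/(100\log\log n)$.
\end{theorem}

Problem~3.1 in~\cite{GJS} asks to determine $w(K_{n,n})$. Theorem~\ref{thm:bip} reduces the gap between the known bounds from a factor of order $\log n$ to one of order $\log\log n$, but we do not close it.

The proof of Theorem~\ref{thm:main} starts as in~\cite{GJS}: we map the vertices of $G$ at random, with a bad event for each edge $e$ and each vertex $v\notin e$. The usual local lemma does not apply, as a vertex of large degree takes part in too many events. To overcome this, we prove an ordered local lemma (Theorem~\ref{thm:key}), in which an event may depend arbitrarily on an initial segment of the variables without these counting towards its dependencies. If the vertices are listed by decreasing degree, then a vertex of $e$ only counts when it comes after $v$, and each vertex counts for $O(m)$ events. The proof of the ordered lemma adapts the rounding argument that Harvey, Srivastava and Vondr\'ak~\cite[Section~4.1]{HSV} gave for Shearer's lemma~\cite{Shearer}. Theorem~\ref{thm:random} reduces to a packing problem in a random hypergraph, and Theorem~\ref{thm:bip} combines two random mappings on a grid.

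Theorem~\ref{thm:main} also has the following consequence for mappings of edges to edges. The case $k=2$ is due to Gishboliner, Jin and Sudakov~\cite{GJS}, up to the constant. See Yang~\cite{Yang} for a sharp bound for graphs when each edge is disjoint from its image.

\begin{corollary}\label{cor:free}
Let $G$ be a $k$-graph with $m$ edges and no isolated vertices, and let $N\geq 6(k+1)^2m$. Let $g$ be a map without fixed points from the family of $k$-subsets of an $N$-set to itself. Then there is a copy $G^*$ of $G$ such that $g(T)\notin E(G^*)$ for every $T\in E(G^*)$.
\end{corollary}

We write $[n]=\{1,\dots,n\}$ and assume throughout that $k\geq 2$ and $\ell,m\geq 1$. For a hypergraph $H$, the number of edges containing a vertex $v$ is $d(v)$, the maximum degree is $\Delta(H)$, and the subhypergraph induced by $X$ is $H[X]$. Two distinct vertices are \emph{neighbours} if some edge contains both. Logarithms are natural unless a base is shown. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$ with $k$ fixed.

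\section{An ordered local lemma}\label{sec:LLL}

Let $X_1,\dots,X_n$ be independent random variables. We assume that each of them has a finite range and takes every value in its range with positive probability.

\begin{defn}\label{def:system}
An \emph{ordered system} is a finite family $(E_j,S_j,p_j)_{j\in J}$, where $E_j$ is an event, $S_j$ is a non-empty subset of $[n]$ and $p_j\geq 0$, such that the following hold with $s_j=\min S_j$:
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} $E_j$ is determined by the variables $X_i$ with $i\in S_j$ or $i<s_j$;
\item\label{O2} $\bP(E_j\mid X_1=x_1,\dots,X_{s_j-1}=x_{s_j-1})\leq p_j$ for all values $x_1,\dots,x_{s_j-1}$.
\end{enumerate}
We call $S_j$ the \emph{support} of $E_j$.
\end{defn}

Events with disjoint supports need not be independent, since the support of one may contain early variables of the other. Nevertheless, a condition on the supports alone is enough to avoid all the events.

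\begin{theorem}\label{thm:key}
Let $r\geq 2$ and let $(E_j,S_j,p_j)_{j\in J}$ be an ordered system with $|S_j|\leq r$ for all $j\in J$. Suppose that
\begin{equation}\label{eq:load}
\sum_{j:\,i\in S_j}p_j\leq \frac{1}{3r}\qquad\text{for every } i\in[n]\;.
\end{equation}
Then with positive probability none of the events $E_j$ occurs.
\end{theorem}

An earlier local lemma that exploits an order is the lefthanded version of Pegden~\cite{Pegden}. It requires the order to be compatible with the dependency graph, as happens when the supports are intervals. The supports in our application have no such structure.

\subsection{Shearer's condition}

Fix the supports $(S_j)_{j\in J}$. A set $I\subseteq J$ is a \emph{packing} if the sets $S_j$ with $j\in I$ are pairwise disjoint. For $U\subseteq J$ and $\bq\in[0,\infty)^J$, define
$$
Z_U(\bq)=\sum_{\substack{I\subseteq U\\ I\text{ a packing}}}(-1)^{|I|}\prod_{j\in I}q_j\;,
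$$
so $Z_\emptyset=1$. We say that $\bq$ is \emph{admissible} if $Z_U(\bq)>0$ for every $U\subseteq J$. This is Shearer's condition~\cite{Shearer} for the intersection graph of the supports.

Let $D(j)=\{j'\in J: S_j\cap S_{j'}\neq\emptyset\}$, which contains $j$, and let $J_i=\{j\in J: i\in S_j\}$. Separating the packings that contain a given $j\in U$, we obtain
\begin{equation}\label{eq:rec}
Z_U(\bq)=Z_{U\sm\{j\}}(\bq)-q_jZ_{U\sm D(j)}(\bq)\;.
\end{equation}
A packing contains at most one element of $J_i$, so for every $i\in[n]$ we also have
\begin{equation}\label{eq:clique}
Z_U(\bq)=Z_{U\sm J_i}(\bq)-\sum_{j\in U\cap J_i}q_jZ_{U\sm D(j)}(\bq)\;.
\end{equation}
Since $J_i\subseteq D(j)$ for $j\in J_i$, the polynomials $Z_{U\sm J_i}$ and $Z_{U\sm D(j)}$ in~\eqref{eq:clique} do not involve the coordinates in $J_i$. Hence $Z_U$ is an affine function of $(q_j)_{j\in J_i}$ when the other coordinates are fixed.

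The next two lemmas are versions of standard facts (see~\cite{HSV,SS,Shearer}). We include their proofs for completeness.

\begin{lemma}\label{lem:start}
Under the hypotheses of Theorem~\ref{thm:key}, the vector $\bp=(p_j)_{j\in J}$ is admissible.
\end{lemma}

\begin{proof}
Fix $U\subseteq J$. For $W\subseteq[n]$, let $U(W)=\{j\in U:S_j\subseteq W\}$ and $M(W)=Z_{U(W)}(\bp)$. We show by induction on $|W|$ that $M(W)>0$ and that
$$
M(W)\geq (1-1/r)M(W\sm\{i\})\qquad\text{for every }i\in W\;.
$$
We have $M(\emptyset)=1$. Suppose that $i\in W$. If $i\in S_j\subseteq W$, then $W\sm S_j$ is obtained from $W\sm\{i\}$ by deleting at most $r-1$ elements. By the induction hypothesis,
$$
M(W\sm S_j)\leq (1-1/r)^{-(r-1)}M(W\sm\{i\})\leq 3M(W\sm\{i\})\;.
$$
Applying~\eqref{eq:clique} to $U(W)$ and using~\eqref{eq:load}, we get
$$
M(W)=M(W\sm\{i\})-\sum_{j\in U(W)\cap J_i}p_jM(W\sm S_j)\geq (1-1/r)M(W\sm\{i\})>0\;.
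$$
This completes the induction, and $Z_U(\bp)=M([n])>0$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\bq$ be admissible and let $i\in[n]$. Suppose that $\bq'\in[0,\infty)^J$ agrees with $\bq$ outside $J_i$ and that $Z_J(\bq')>0$. Then $\bq'$ is admissible.
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$, let $\bq_\theta=(1-\theta)\bq+\theta\bq'$. By~\eqref{eq:clique}, $Z_J(\bq_\theta)$ is affine in $\theta$, so it is positive on $[0,1]$.

Suppose that $\bq'$ is not admissible. The set of $\theta$ for which $\bq_\theta$ is not admissible is closed and does not contain $0$, so it has a least element $\theta>0$. By continuity, $Z_U(\bq_\theta)\geq 0$ for all $U\subseteq J$, with equality for some $U_0$. It now follows from~\eqref{eq:rec} that $Z_U(\bq_\theta)$ does not increase when an element is added to $U$. Thus $Z_J(\bq_\theta)\leq Z_{U_0}(\bq_\theta)=0$, a contradiction.
\end{proof}

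\subsection{Using Shearer's condition to fix the variables}

As in~\cite{HSV}, we fix one variable at a time and keep a vector of probabilities admissible. The additional point is that we represent $E_j$ by the constant $p_j$ until its support is reached, and by its conditional probability from then on. In this way, its coordinate only changes when we fix a variable in its support.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Given $0\leq t\leq n$ and values $x_1,\dots,x_t$, define the vector $\bq(x_1,\dots,x_t)$ by
$$
q_j(x_1,\dots,x_t)=
\begin{cases}
p_j & \text{if } t<s_j,\\
\bP(E_j\mid X_1=x_1,\dots,X_t=x_t) & \text{if } t\geq s_j.
\end{cases}
$$
We will choose $x_1,\dots,x_n$ in order so that all these vectors are admissible. For $t=0$ the vector is $\bp$, which is admissible by Lemma~\ref{lem:start}.

Let $t\geq 1$ and suppose that $\bq=\bq(x_1,\dots,x_{t-1})$ is admissible. Consider the random vector $\bq'=\bq(x_1,\dots,x_{t-1},X_t)$. We compare $q_j'$ with $q_j$ in four cases.
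\begin{itemize}
\item[-] If $t<s_j$, then $q'_j=p_j=q_j$.
\item[-] If $t>s_j$ and $t\notin S_j$, then by~\ref{O1} the event $E_j$ is determined by the variables other than $X_t$. As the variables are independent, $q_j'=q_j$.
\item[-] If $t=s_j$, then $\bE q_j'=\bP(E_j\mid X_1=x_1,\dots,X_{t-1}=x_{t-1})\leq p_j=q_j$, by~\ref{O2}.
\item[-] If $t>s_j$ and $t\in S_j$, then $\bE q_j'=q_j$, by the law of total probability.
\end{itemize}
So $\bq'$ always agrees with $\bq$ outside $J_t$, and $\bE q_j'\leq q_j$ for $j\in J_t$. Using~\eqref{eq:clique} and the fact that $Z_{J\sm D(j)}(\bq)>0$, we obtain
$$
\bE Z_J(\bq')=Z_{J\sm J_t}(\bq)-\sum_{j\in J_t}(\bE q_j')Z_{J\sm D(j)}(\bq)\geq Z_J(\bq)>0\;.
$$
Hence some value $x_t$ of $X_t$ gives $Z_J(\bq')>0$. By Lemma~\ref{lem:step}, $\bq(x_1,\dots,x_t)$ is admissible.

Finally, let $\bq=\bq(x_1,\dots,x_n)$. Then $q_j=1$ if $E_j$ occurs at the outcome $(x_1,\dots,x_n)$. Admissibility gives $1-q_j=Z_{\{j\}}(\bq)>0$ for every $j$. So no event occurs at this outcome, which has positive probability.
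\end{proof}

\section{Hypergraphs with arbitrary degrees}\label{sec:embed}

We now apply Theorem~\ref{thm:key} to find exclusive copies. The bound below is valid for every labelling of the vertices, and we will choose the labelling in Section~\ref{sec:proofs}.

\begin{theorem}\label{thm:embed}
Let $G$ be a $k$-graph on $[n]$ with $m$ edges and let $\Lambda=\max_{i\in[n]} i\,d(i)$. If
$$
N\geq 3(k+1)(n+\ell m+\ell\Lambda)\;,
$$
then every $(k,\ell)$-mapping $f$ on $[N]$ admits an $f$-exclusive copy of $G$.
\end{theorem}

\begin{proof}
Let $X_1,\dots,X_n$ be independent and uniformly distributed in $[N]$. For $e\in E(G)$, write $X_e=\{X_u:u\in e\}$, and set $f(T)=\emptyset$ whenever $|T|<k$. We consider two types of events.
\begin{itemize}
\item[-] Type A: for $u<v$, let $A_{u,v}$ be the event $X_u=X_v$. Its support is $\{v\}$ and its probability bound is $1/N$.
\item[-] Type B: for $e\in E(G)$ and $v\in[n]\sm e$, let $B_{e,v}$ be the event $X_v\in f(X_e)$. Its support is $\{v\}\cup\{u\in e:u>v\}$ and its probability bound is $\ell/N$.
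\end{itemize}
For both types, the least element of the support is $v$, and every variable used by the event has its index in the support or before $v$. So~\ref{O1} holds. If we condition on all the variables other than $X_v$, then $A_{u,v}$ occurs for one value of $X_v$ and $B_{e,v}$ occurs for at most $\ell$ values. Averaging over $X_{v+1},\dots,X_n$ gives~\ref{O2}. Thus we have an ordered system with supports of size at most $k+1$.

Fix $i\in[n]$. It lies in the support of $i-1$ events of type A. If it lies in the support of $B_{e,v}$, then either $v=i$, or $i\in e$ and $v<i$. There are at most $m$ events of the first kind and at most $(i-1)d(i)\leq\Lambda$ of the second. So the sum in~\eqref{eq:load} is at most
$$
\frac{n+\ell m+\ell\Lambda}{N}\leq\frac{1}{3(k+1)}\;.
$$
By Theorem~\ref{thm:key} with $r=k+1$, some outcome avoids all the events. For this outcome, the map $v\mapsto X_v$ is injective and $X_v\notin f(X_e)$ for all $e\in E(G)$ and $v\notin e$. The same holds for $v\in e$, as $f(X_e)$ is disjoint from $X_e$. Hence the image of $G$ is $f$-exclusive.
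\end{proof}

\section{Random hypergraphs}\label{sec:random}

This section contains the two lemmas behind the upper bound in Theorem~\ref{thm:random}. We fix $k$, let $n$ be sufficiently large and set $d=\lfloor(\log_2 n)/10\rfloor$. A $k$-graph on $n$ vertices is \emph{sparse} if it has maximum degree at most $d$ and at least $n^{3/4}$ isolated vertices.

\subsection{Finding a set with few conflicts}

Given a $(k,k)$-mapping $f$ on $[N]$ and $X\subseteq[N]$, let $\Gamma_X$ be the $k$-graph on $X$ whose edges are the $k$-sets $T\subseteq X$ with $f(T)\cap X\neq\emptyset$. A copy of $G$ with vertex set $X$ is $f$-exclusive precisely when it shares no edge with $\Gamma_X$.

\begin{lemma}\label{lem:sparse}
If $N\geq 2k(k+1)(4n)^k/d$, then for every $(k,k)$-mapping $f$ on $[N]$ there is a set $X\subseteq[N]$ of size $n$ such that $\Gamma_X$ is sparse.
\end{lemma}

\begin{proof}
Let $F$ be the $(k+1)$-graph on $[N]$ formed by the sets $T\cup\{z\}$ with $z\in f(T)$. It has at most $k\binom Nk\leq N^k$ edges. A uniformly random $4n$-subset of $[N]$ contains a given edge with probability at most $(4n/N)^{k+1}$. So some $4n$-subset induces a hypergraph of average degree at most
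$$
\frac{(k+1)(4n)^k}{N}\leq\frac{d}{2k}\;.
$$
Keeping the $2n$ vertices of smallest degree, we obtain a set $Y$ with $\Delta(F[Y])\leq d/k$. Every vertex has at most $d$ neighbours in $F[Y]$.

As $(d+1)\lceil n^{3/4}\rceil\leq n$, we can greedily choose a set $I\subseteq Y$ of $\lceil n^{3/4}\rceil$ vertices, no two of which are neighbours in $F[Y]$. At least $n$ vertices of $Y$ remain after deleting all their neighbours in $F[Y]$. Let $X\supseteq I$ consist of $n$ remaining vertices. The vertices of $I$ are isolated in $F[X]$.

Every edge of $\Gamma_X$ lies in an edge of $F[X]$, and an edge of $F[X]$ through a vertex $v$ has $k$ subsets of size $k$ that contain $v$. Therefore $\Delta(\Gamma_X)\leq d$ and the vertices of $I$ are isolated in $\Gamma_X$.
\end{proof}

\subsection{Packing with sparse hypergraphs}

The mapping $f$ may depend on $G$, so we need $G$ to pack with all sparse $k$-graphs simultaneously. We use the method of embedding one colour class at a time by a matching, which goes back to Alon and F\"uredi~\cite{AF}. See Parczyk and Person~\cite{PP} for its use in hypergraphs.

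\begin{lemma}\label{lem:pack}
With high probability, a uniformly random $k$-graph $G$ on $[n]$ has the following property. For every sparse $k$-graph $\Gamma$ on $n$ vertices, there is a bijection $\psi:V(\Gamma)\to[n]$ that maps no edge of $\Gamma$ to an edge of $G$.
\end{lemma}

\begin{proof}
Let $s=\lceil n^{2/3}\rceil$. A \emph{link} is a family $L$ of at most $d$ subsets of $[n]$, each of size $k-1$. A vertex $v$ outside these subsets \emph{fits} $L$ if $T\cup\{v\}\notin E(G)$ for all $T\in L$. We first show that with high probability $G$ satisfies the following.
\begin{itemize}
\item[(P)] Let $V\subseteq[n]$ be an interval and let $1\leq t\leq|V|-s$. Let $L_1,\dots,L_t$ be links whose members are disjoint from $V$, such that no two of the links have a member in common. Then at least $t$ vertices of $V$ fit at least one of the links.
\end{itemize}
If (P) fails for $V$ and $L_1,\dots,L_t$, then there is a $t$-set $U\subseteq V$ such that no vertex of $V\sm U$ fits any $L_i$. Fix $V$, $U$ and the links. For different pairs $(v,i)\in(V\sm U)\times[t]$, the events that $v$ fits $L_i$ depend on disjoint families of $k$-sets, so they are independent. Each has probability at least $2^{-d}\geq n^{-1/10}$. Hence none of them occurs with probability at most
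$$
(1-n^{-1/10})^{st}\leq \exp(-t\sqrt n)\;.
$$
There are at most $n^2$ choices for $V$, $n^t$ choices for $U$ and $n^{kd}$ choices for each link. So (P) fails with probability at most
$$
n^2\sum_{t\geq1}\exp\big(t(kd+1)\log n-t\sqrt n\big)=o(1)\;.
$$

Now assume (P) and let $\Gamma$ be sparse. Each vertex of $\Gamma$ has at most $(k-1)d$ neighbours, and $(k-1)d+(k-1)^2d^2<(kd)^2$. So we can greedily partition the non-isolated vertices into $q=(kd)^2$ classes $Y_1,\dots,Y_q$, possibly empty, such that two vertices in the same class are not neighbours and have no common neighbour. Since $qs\leq n^{3/4}$, there are disjoint intervals $V_1,\dots,V_q\subseteq[n]$ with $|V_i|=|Y_i|+s$.

We embed $Y_i$ into $V_i$ for $i=1,\dots,q$ in turn. Suppose that $\psi$ is defined on the earlier classes. For $y\in Y_i$, let
$$
L_y=\{\psi(e\sm\{y\}):\ y\in e\in E(\Gamma),\ e\sm\{y\}\subseteq Y_1\cup\dots\cup Y_{i-1}\}\;.
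$$
These are links whose members are disjoint from $V_i$. No two of them have a member in common, as no two vertices of $Y_i$ have a common neighbour. By (P) and Hall's theorem, we can choose distinct vertices $\psi(y)\in V_i$, for $y\in Y_i$, such that $\psi(y)$ fits $L_y$.

Finally, map the isolated vertices bijectively to the unused vertices of $[n]$. The vertices of an edge $e$ of $\Gamma$ lie in different classes. If $y$ is the one embedded last, then $\psi(e\sm\{y\})\in L_y$, and so $\psi(e)\notin E(G)$.
\end{proof}

\section{Complete bipartite graphs}\label{sec:bip}

Here we construct the $(2,2)$-mapping used for Theorem~\ref{thm:bip}. Each pair receives two points. The first is given by a randomised variant of the grid construction for cliques in~\cite{CFS}, and it rules out copies of $K_{n,n}$ that are spread over many columns of the grid. The second rules out copies that are concentrated in few columns.

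Let $n$ be sufficiently large and set
$$
q=\lfloor n/4\rfloor,\qquad u=\lceil q/2\rceil,\qquad t=\lceil20\log n\rceil,\qquad c=\lfloor q/t\rfloor,\qquad r=\left\lfloor\frac{u}{3\log(3t)}\right\rfloor.
$$
Let $V=[c]\times[t]\times[r]$, with an arbitrary linear order $<$. Then
\begin{equation}\label{eq:size}
|V|=(1+o(1))\frac{n^2}{96\log\log n}\;.
\end{equation}
The \emph{row} of $z=(\alpha,\tau,\beta)$ is $\{\alpha\}\times\{\tau\}\times[r]$, and its \emph{column} is $\col(z)=[c]\times\{\tau\}\times\{\beta\}$. We identify this column with the pair $(\tau,\beta)$. There are $ct\leq q$ rows, and there are $tr$ columns, each of size $c$.

\begin{lemma}\label{lem:spread}
There exist functions $h_1,\dots,h_t$ from the set of columns to $[r]$ with the following property. For any two sets $\cC,\cD$ of $u$ columns each, there are $(\tau,\beta)\in\cC$ and $D\in\cD$ with $h_\tau(D)=\beta$.
\end{lemma}

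\begin{proof}
Choose all the values $h_\tau(D)$ independently and uniformly in $[r]$. Fix $\cC$ and $\cD$, and let $u_\tau$ be the number of $\beta$ with $(\tau,\beta)\in\cC$. The property fails for $\cC,\cD$ with probability
$$
\prod_{\tau\in[t]}(1-u_\tau/r)^u\leq \exp(-u^2/r)\leq(3t)^{-3u}\;.
$$
As $r\leq u$, there are at most $\binom{tr}{u}^2\leq(3t)^{2u}$ choices for $\cC,\cD$. The lemma follows from a union bound.
\end{proof}

\begin{lemma}\label{lem:conc}
There exists a function $f_2:\binom V2\to V$ with the following property. If $S,T\subseteq V$ are disjoint sets of size $q$ and $S$ meets fewer than $u$ columns, then there are $a\in S$ and $b\in T$ with $f_2(ab)\in S\sm\{a\}$.
\end{lemma}

\begin{proof}
Independently for each pair $ab$, select one of $a$ and $b$ by a fair coin, and let $f_2(ab)$ be a uniformly random point in the column of the selected point.

Fix $S$ and $T$ as in the statement. At most $u-1<q/2$ points of $S$ are the only point of $S$ in their column. For any other $a\in S$ and any $b\in T$, we have $f_2(ab)\in S\sm\{a\}$ with probability at least $1/(2c)$. These events are independent, so the property fails for $S,T$ with probability at most
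$$
\Big(1-\frac1{2c}\Big)^{q^2/2}\leq \exp(-qt/4)\leq n^{-5q}\;.
$$
There are at most $|V|^{2q}\leq n^{4q}$ choices for $S,T$, and we conclude with a union bound.
\end{proof}

Fix functions as in these two lemmas. For $a<b$ with $a=(\alpha,\tau,\beta)$, define
\begin{equation}\label{eq:f}
f_1(ab)=\big(\alpha,\tau,h_\tau(\col(b))\big)\qquad\text{and}\qquad f(ab)=\{f_1(ab),f_2(ab)\}\sm\{a,b\}\;.
\end{equation}
Then $f$ is a $(2,2)$-mapping on $V$.

\section{Proof of Theorems~\ref{thm:main},~\ref{thm:random} and~\ref{thm:bip} and Corollary~\ref{cor:free}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Label the vertices of $G$ by $[n]$ so that $d(1)\geq\dots\geq d(n)$. For every $i\in[n]$,
$$
i\,d(i)\leq d(1)+\dots+d(i)\leq km\;.
$$
So $\Lambda\leq km$. As there are no isolated vertices, we also have $n\leq km$. Hence
$$
3(k+1)(n+\ell m+\ell\Lambda)\leq3(k+1)(2k+1)\ell m\leq 6(k+1)^2\ell m\leq N\;,
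$$
and Theorem~\ref{thm:embed} gives an $f$-exclusive copy of $G$. The bound on $w(G)$ is the case $\ell=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
With high probability, $m=\Theta(n^k)$ and $G$ satisfies the conclusion of Lemma~\ref{lem:pack}. Fix such a $G$.

Let $N=\lceil2k(k+1)(4n)^k/d\rceil$, with $d$ as in Section~\ref{sec:random}, so that $N=O(m/\log m)$. Given a $(k,k)$-mapping $f$ on $[N]$, let $X$ be the set provided by Lemma~\ref{lem:sparse} and let $\psi$ be the bijection provided by Lemma~\ref{lem:pack} for $\Gamma_X$. Then $\psi^{-1}$ maps $G$ to a copy with vertex set $X$ that shares no edge with $\Gamma_X$. This copy is $f$-exclusive, which proves the upper bound.

For the lower bound, we use a random mapping as in~\cite{CPTV}. Let $N=\lfloor m/(3\log m)\rfloor$, and note that $2k\leq n\leq N\leq m$ for large $n$. For each $k$-set $T\subseteq[N]$ independently, let $f(T)$ consist of one uniformly random point of $[N]\sm T$. The expected number of $f$-exclusive copies of $G$ is at most
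$$
N^n\Big(1-\frac{n-k}{N-k}\Big)^m\leq\exp\Big(n\log m-\frac{nm}{2N}\Big)\leq m^{-n/2}<1\;.
$$
So $w(G)\geq N+1>m/(3\log m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
We use the notation of Section~\ref{sec:bip}. By~\eqref{eq:size}, it suffices to show that the mapping $f$ in~\eqref{eq:f} admits no $f$-exclusive copy of $K_{n,n}$. Suppose that there is one, with parts $A_0$ and $B_0$.

One of the parts, say $A_0$, contains at least half of the first $n$ points of $A_0\cup B_0$ in the order $<$. Then $B_0$ contains at least half of the last $n$ points. So there are $A\subseteq A_0$ of size $2q$ and $B\subseteq B_0$ of size $q$ such that $a<b$ for all $a\in A$ and $b\in B$. As there are at most $q$ rows, we can choose $A'\subseteq A$ of size $q$ such that every point of $A'$ shares its row with another point of $A$.

Both $A'$ and $B$ meet at least $u$ columns. Otherwise, Lemma~\ref{lem:conc} applied to $(A',B)$ or to $(B,A')$ would give an edge $ab$ of the copy such that $f_2(ab)$ is a vertex of the copy different from $a$ and $b$.

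By Lemma~\ref{lem:spread}, there are $z=(\alpha,\tau,\beta)\in A'$ and $b\in B$ with $h_\tau(\col(b))=\beta$. Let $a\in A\sm\{z\}$ be in the row of $z$. Then $a<b$ and the first two coordinates of $a$ are $\alpha$ and $\tau$, so $f_1(ab)=z$. Since $z\notin\{a,b\}$, we have $z\in f(ab)$. But $ab$ is an edge of the copy and $z$ is one of its vertices, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
For each $k$-set $T$, the set $g(T)\sm T$ is non-empty. Let $f(T)$ consist of one of its points. Then $f$ is a $(k,1)$-mapping, and Theorem~\ref{thm:main} gives an $f$-exclusive copy $G^*$ of $G$. For every $T\in E(G^*)$, the set $g(T)$ contains a point outside $V(G^*)$, so it is not an edge of $G^*$.
\end{proof}

\end{document}
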